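\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Bilinear and quadratic transforms of total positivity}
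\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damase and Khare showed that from order three onward, an entrywise transform
of totally nonnegative kernels depends on at most one of its inputs. Banded
Toeplitz kernels, or equivalently polynomials with only nonpositive zeros,
are less rigid: they admit the Hadamard product (Mal\'o, 1895) and the
quadratic operators of Br\"and\'en [\textit{J.\ reine angew.\ Math.}\ 2011].
We classify all shift-invariant polynomial transforms of degree at most two
that preserve this class, for any number of inputs and any finite window. A
bilinear transform is a preserver exactly when its symbol has only negative
zeros in each variable separately, up to a sign condition. A quadratic
transform is a preserver exactly when it is one on the binomials $(1+xz)^n$.
We also prove versions of both results for inputs of fixed degree and for
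infinite windows. In arbitrary degree, we show that preservers are
multihomogeneous, we determine the windows for which the bilinear criterion
extends to multilinear maps, and we prove that only linear transforms survive
once the inputs may have poles. The main tool is an equivalence between
separate real-rootedness in two variables and Hurwitz stability.
\end{abstract}

\maketitle

\section{Introduction and main results}

A real kernel on a product of totally ordered sets is \textit{totally
nonnegative} if none of its minors is negative. When the Toeplitz kernel
$(i,j) \mapsto a_{i-j}$ on $\Z \times \Z$ has this property, $(a_k)$ is called
a \textit{P\'olya frequency (PF) sequence}. These sequences are where total
positivity meets the location of zeros, and they appear throughout analysis,
probability and combinatorics \cite{ASW,Brenti,Edrei,Karlin}.

Which operations preserve total nonnegativity? For entrywise operations on
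general kernels, very few do. Belton, Guillot, Khare and Putinar \cite{BGKP}
classified the preservers in one variable. Damase and Khare \cite{DK} then
treated several variables, and found that as soon as $3 \times 3$ minors are
involved, every nonconstant transform is a multiple of a power of a single
input. In particular, there is no analogue of the Schur product theorem for
general totally nonnegative kernels (see also \cite{FJS}).

Finitely supported PF sequences behave differently. They are the coefficient
sequences of polynomials with only nonpositive zeros, and several operations
on such polynomials have been studied in depth.
\begin{itemize}
\item The \textit{linear} preservers of real-rootedness were characterized by
P\'olya and Schur \cite{PS} in the diagonal case, and by Borcea and
Br\"and\'en \cite{BB} in general.
\item Mal\'o \cite{Malo} proved that the \textit{bilinear} operation
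$(a_k),(b_k) \mapsto (a_k b_k)$ preserves the class. Relatives of this theorem
appear in \cite{GW,Wagner}.
\item Br\"and\'en \cite{Branden} proved the conjecture of Stanley,
McNamara--Sagan \cite{MS} and Fisk that the \textit{quadratic} operation
$(a_k) \mapsto (a_k^2 - a_{k-1}a_{k+1})$ preserves the class. He also
characterized the preservers of the forms $\sum_j \mu_j a_{k-j} a_{k+j}$ and
$\sum_j \mu_j a_{k-j} a_{k+1+j}$; see \cite{Grabarek} for further examples.
\end{itemize}

Thus nonlinear and genuinely multivariate transforms of total positivity do
exist in this setting. Our aim is to find all of them in degree two, and to
understand why they need this setting. We first fix notation.

\begin{definition}\hfill
\begin{enumerate}
\item A finitely supported real sequence $(a_k)_{k \in \Z}$ is identified with
the Laurent polynomial $A(z) = \sum_k a_k z^k$. Its \textit{width} $\wid A$ is
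the highest exponent minus the lowest, with $\wid 0 := 0$.
\item Let $\cP$ be the set of Laurent polynomials
\[
c z^m (1 + x_1 z) \cdots (1 + x_n z), \qquad c \geq 0, \quad m \in \Z, \quad
n \geq 0, \quad x_i > 0.
\]
\item A real Laurent polynomial in several variables is \textit{separately PF}
if it lies in $\cP$ whenever all of its variables but one are given positive
values.
\end{enumerate}
\end{definition}

By the theorem of Aissen--Schoenberg--Whitney and Edrei \cite{ASW,Edrei}, a
nonzero sequence vanishing for $k \ll 0$ is PF if and only if
\begin{equation}\label{Eedrei}
\sum_k a_k z^k = c z^m e^{\gamma z} \prod_i \frac{1 + \alpha_i z}{1 - \beta_i z},
\qquad c > 0, \quad \gamma, \alpha_i, \beta_i \geq 0, \quad
\sum_i (\alpha_i + \beta_i) < \infty.
\end{equation}
Hence $\cP$ is precisely the set of finitely supported PF sequences.

\begin{definition}
Fix an integer $p \geq 1$, and let $F$ be a real polynomial without constant
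term in finitely many of the variables $X_{j,i}$, for $1 \leq j \leq p$ and
$i \in \Z$. It acts on a tuple $\ba = (a^{(1)}, \dots, a^{(p)})$ of sequences
by
\[
F[\ba]_k := F\big( (a^{(j)}_{k-i})_{j,i} \big), \qquad k \in \Z.
\]
We call $F$ a \textit{preserver} if $F[-] : \cP^p \to \cP$. We call $F$
\textit{multihomogeneous} if for each $j$ it is homogeneous in the variables
$(X_{j,i})_i$.
\end{definition}

The indices $i$ that occur in $F$ form its \textit{window}. Entrywise
transforms are those with window $\{0\}$.

\begin{question}\label{Qmain}
Which polynomials $F$ are preservers? Which of them continue to preserve the
PF property on all sequences of the form~\eqref{Eedrei}?
\end{question}

To state the answers, we encode a multilinear transform by its
\textit{symbol}, the Laurent polynomial
$\mu = \sum_\gamma \mu_\gamma u_1^{\gamma_1} \cdots u_p^{\gamma_p}$:
\begin{equation}\label{Esymbol}
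T_\mu(a^{(1)}, \dots, a^{(p)})_k := \sum_{\gamma \in \Z^p} \mu_\gamma\,
a^{(1)}_{k - \gamma_1} \cdots a^{(p)}_{k - \gamma_p}.
\end{equation}
Every quadratic form in a single input can be written as
$Q_\mu(A) := T_\mu(A,A)$ for a unique symmetric $\mu(u,v)$. Our first result
settles the first half of Question~\ref{Qmain} in degree two.

\begin{theorem}[Degree two]\label{Tmain}
Let $p \geq 1$, and let $F \neq 0$ have degree at most $2$. Then $F$ is a
preserver if and only if it has one of the following forms.
\begin{enumerate}
\item $F[\ba] = T_\mu(a^{(j)})$ for some $j$, with $\mu \in \cP$.
\item $F[\ba] = T_\mu(a^{(j)}, a^{(j')})$ for some $j \neq j'$, with
$\mu(u,v)$ separately PF.
\item $F[\ba] = Q_\mu(a^{(j)})$ for some $j$, where
$Q_\mu((1+xz)^n) \in \cP$ for all $n \geq 0$ and $x > 0$.
\end{enumerate}
\end{theorem}

Mal\'o's theorem is the case $\mu = 1$ of part~(2). Br\"and\'en's operators
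are the case of part~(3) in which $\mu$ is a homogeneous Laurent polynomial;
then the parameter $x$ scales out, and one recovers his test on $(1+z)^n$.

\begin{example}
For $\alpha, \beta > 0$ and $\gamma \in \R$, consider the five-point transform
\[
c_k = \gamma\, a_k b_k + \alpha\, (a_{k-1} + a_{k+1})\, b_k
+ \beta\, a_k\, (b_{k-1} + b_{k+1}).
\]
Its symbol is $\gamma + \alpha (u + u^{-1}) + \beta (v + v^{-1})$, so it is a
preserver if and only if $\gamma \geq 2 |\alpha - \beta|$. For instance
$\gamma = 0$ and $\alpha = \beta$ is allowed, although neither of the two
remaining summands is a preserver.
\end{example}

The next result applies in every degree. The width of a symbol in a variable
is defined as it is for sequences.

\begin{theorem}[Higher degrees]\label{Thigher}\hfill
\begin{enumerate}
\item Every preserver is multihomogeneous.
\item If the multilinear transform $T_\mu$ is a preserver, then $\mu$ is
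separately PF.
\item The converse of~\textup{(2)} holds if $\mu$ has width at most $1$ in all
but at most two variables. It fails for every $p \geq 3$ once three variables
may have width $2$.
\item Every multihomogeneous polynomial with nonnegative coefficients and
window contained in $\{0,1\}$ is a preserver.
\end{enumerate}
\end{theorem}

Part~(4) is reminiscent of the action of polynomials with nonnegative
coefficients on positive semidefinite matrices. All of this abundance
depends on the absence of poles in~\eqref{Eedrei}. The second half of
Question~\ref{Qmain} has a rigid answer, in the spirit of \cite{BGKP,DK}:

\begin{theorem}[Sequences with poles]\label{Tpoles}
Let $p \geq 1$, and let $F \neq 0$ have any degree. Then $F[-]$ sends every
$p$-tuple of PF sequences vanishing for $k \ll 0$ to a PF sequence if and only
if $F$ is of the linear form in Theorem~\ref{Tmain}\textup{(1)}.
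\end{theorem}

\subsection{Fixed widths and infinite windows}

In degree two we can say more. We may bound the widths of the inputs, which is
the analogue of working in a fixed dimension. We may also drop the finiteness
of the window.

Call an array $\mu : \Z^2 \to \R$ \textit{diagonally finite} if each diagonal
$\{ i - j = r \}$ contains finitely many nonzero entries. Then~\eqref{Esymbol}
defines a bilinear map on Laurent polynomials. Every bilinear map $T$ on
Laurent polynomials with $T(zA, zB) = z\, T(A,B)$ arises in this way: take
$\mu_{k,k-r}$ to be the coefficient of $z^k$ in $T(1, z^r)$. For a Laurent
polynomial $C(w) = \sum_r C_r w^r$, put
\[
\Lambda_s(C) := \sum_{i,j} \mu_{ij}\, s^{i+j}\, C_{j-i}.
\]
This is a Laurent polynomial in $s$. Formally it is the constant term in $w$
of $\mu(sw, s/w)\, C(w)$.

\begin{definition}
Let $\HH := \{ s \in \C : \re s > 0 \}$. A real Laurent polynomial $S$ in $n$
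variables is \textit{Hurwitz-positive} if either $S \equiv 0$, or $S$ has no
zero in $\HH^n$ and $S(1, \dots, 1) > 0$.
\end{definition}

\begin{theorem}[Bilinear case]\label{Tbilinear}
Fix a diagonally finite array $\mu$ and an integer $n \geq 0$. The following
are equivalent.
\begin{enumerate}
\item $T_\mu(A,B) \in \cP$ for all $A, B \in \cP$ with
$\wid A + \wid B \leq n$.
\item $T_\mu(A,1)$ and $T_\mu(1,A)$ lie in $\cP$ for $A = z^m (1+xz)^n$, for
all $m \in \Z$ and $x > 0$.
\item For each $m \in \Z$, the Laurent polynomial
$S_m(s,\eta) := \Lambda_s\big( w^m (w + \eta)^n \big)$ is Hurwitz-positive.
\end{enumerate}
\end{theorem}

In particular, a shift-invariant bilinear map preserves $\cP$ as soon as it
does so with either input frozen at the unit impulse $1$. For the Hadamard
product this test is vacuous, since its outputs are then monomials.

\begin{theorem}[Quadratic case]\label{Tquadratic}
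Fix a symmetric diagonally finite array $\mu$ and an integer $n \geq 0$. The
following are equivalent.
\begin{enumerate}
\item $Q_\mu(A) \in \cP$ for all $A \in \cP$ with $\wid A \leq n$.
\item $Q_\mu((1+xz)^n) \in \cP$ for all $x > 0$.
\item The Laurent polynomial
$S(s,\rho) := \Lambda_s\big( (w + w^{-1} + \rho)^n \big)$ is Hurwitz-positive.
\end{enumerate}
\end{theorem}

Both theorems rest on the following fact about polynomials in two variables.
Write $(\cD G)(t) := \sum_k G_{k, \dots, k}\, t^k$ for the \textit{diagonal}
of a Laurent polynomial $G$ with coefficients $G_\gamma$.

\begin{theorem}[Separate real-rootedness]\label{Tcross}
A real Laurent polynomial $G(u,v)$ is separately PF if and only if
$G(sw, s/w)$ is Hurwitz-positive in $(s,w)$. In that case $\cD G \in \cP$.
\end{theorem}

Here is a probabilistic consequence. Let $(X_i, Y_i)$, $1 \leq i \leq n$, be
independent pairs of $\{0,1\}$-valued random variables, with arbitrary
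dependence within each pair. The generating function of
$(\sum X_i, \sum Y_i)$ is separately PF. Hence, conditionally on the value of
$\sum X_i - \sum Y_i$, the sum $\sum X_i$ is distributed as a sum of
independent Bernoulli variables.

\begin{remark}[Earlier ideas]
The route from Hurwitz stability to real-rootedness through the
Grace--Walsh--Szeg\H{o} theorem is the one taken in \cite{Branden}, and the
implications $(3) \Rightarrow (1)$ above follow it. The closure properties of
Hurwitz-stable polynomials that we use are standard \cite{COSW}, and diagonals
of real stable polynomials can be handled by the methods of \cite{Fisk}. The
step that allows arbitrary symbols is the passage from tests with
\textit{positive} parameters to stability in \textit{complex} ones, in
Theorem~\ref{Tcross}. It is an algebraic relative of Bochner's tube theorem
\cite{Bochner}, and we give a direct proof.
\end{remark}

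\begin{remark}[What is not settled]
We do not classify all preservers of $\cP$ in degree three or more.
Theorem~\ref{Thigher} leaves open the multilinear symbols with three wide
variables, and most higher-degree forms with a repeated input. Nor do we address
Sokal's conjectured coefficientwise strengthening of Mal\'o's theorem, for
which see \cite{AKOS}.
\end{remark}

Theorems~\ref{Tcross}, \ref{Tbilinear} and~\ref{Tquadratic} are proved in
Sections~\ref{Scross}, \ref{Sbilinear} and~\ref{Squadratic} respectively.
Section~\ref{Shigher} proves Theorems~\ref{Thigher} and~\ref{Tmain}, and
Section~\ref{Spoles} proves Theorem~\ref{Tpoles}.

\section{Separately real-rooted polynomials}\label{Scross}

The goal of this section is Theorem~\ref{Tcross}. We begin with three
elementary facts, which are used throughout.
\begin{itemize}
\item The set $\cP$ is closed under products and under the substitutions
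$z \mapsto 1/z$ and $z \mapsto xz$ for $x > 0$. By Hurwitz's theorem, it is
also closed under coefficientwise limits in which the supports stay inside a
fixed finite set.
\item A real Laurent polynomial $A$ lies in $\cP$ if and only if $A(s^2)$ is
Hurwitz-positive. This is because squaring maps $\HH$ onto
$\C \setminus (-\infty, 0]$.
\item A nonzero Hurwitz-positive Laurent polynomial is positive on the whole
positive orthant, by connectedness.
\end{itemize}
Arguments of numbers in $\C \setminus (-\infty, 0]$ are taken in $(-\pi,\pi)$.

\begin{proposition}\label{Pdiamond}
If $G(u,v) \not\equiv 0$ is separately PF, then $G > 0$ on $(0,\infty)^2$, and
\[
G(u,v) \neq 0 \qquad \text{whenever} \qquad |\arg u| + |\arg v| < \pi.
\]
\end{proposition}

\begin{proof}
A nonzero element of $\cP$ is positive on $(0,\infty)$. So if $G(x,y) = 0$
with $x,y > 0$, then $G(\cdot, y) \equiv 0$. Hence $G(x', \cdot) \equiv 0$ for
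every $x' > 0$, and so $G \equiv 0$. Thus $G > 0$ on $(0,\infty)^2$, and it
follows that
\begin{equation}\label{Ecross}
G(u,v) \neq 0 \quad \text{if one of } u,v \text{ is positive and the other is
not in } (-\infty, 0].
\end{equation}

Suppose $G(u_0, v_0) = 0$ with $|\arg u_0| + |\arg v_0| < \pi$. Both arguments
are nonzero by~\eqref{Ecross}. The hypothesis on $G$ is unchanged if either
variable is inverted, so we may assume both arguments are positive. Set
$t_0 := u_0 v_0$ and $\theta_0 := \arg t_0$, so that
$0 < \arg u_0 < \theta_0 < \pi$. Write
\[
g_t(u) := G(u, t/u) = \sum_{r = r_-}^{r_+} d_r(t)\, u^r,
\]
where the $d_r$ are Laurent polynomials and $d_{r_-} d_{r_+} \not\equiv 0$.

We have $g_{t_0}(1) \neq 0$ by~\eqref{Ecross}, so $g_{t_0} \not\equiv 0$. By
Hurwitz's theorem, $g_t$ has a zero near $u_0$ for every $t$ near $t_0$. After
moving $(u_0, t_0)$ slightly, we may therefore assume that $d_{r_-} d_{r_+}$
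has no zero on the circle $|t| = |t_0|$.

Now let $t(\theta) := |t_0| e^{i \theta}$ for $0 \leq \theta \leq \theta_0$.
The polynomial $u^{-r_-} g_{t(\theta)}(u)$ has constant degree and nonzero
constant term along this arc. Hence it has a root
$u(\theta) \in \C \setminus \{0\}$ that depends continuously on $\theta$, with
$u(\theta_0) = u_0$. Let $\alpha(\theta)$ be the continuous argument of
$u(\theta)$ with $\alpha(\theta_0) = \arg u_0$.

The inequalities $0 < \alpha(\theta) < \theta$ hold at $\theta = \theta_0$ and
fail at $\theta = 0$. Let $\theta_*$ be the largest parameter at which they
fail. By continuity, $\alpha(\theta_*)$ equals $0$ or $\theta_*$. Hence one of
the numbers $u(\theta_*)$ and $t(\theta_*)/u(\theta_*)$ is positive, and the
other has argument $\theta_* \in [0, \pi)$. Since $G$ vanishes at this pair,
we have contradicted~\eqref{Ecross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcross}]
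We may assume $G \not\equiv 0$. For $s, w \in \HH$,
\[
|\arg(sw)| + |\arg(s/w)| = 2 \max \{ |\arg s|, |\arg w| \} < \pi.
\]
So if $G$ is separately PF, then $G(sw, s/w)$ is Hurwitz-positive by
Proposition~\ref{Pdiamond}. Conversely, suppose $G(sw, s/w)$ is
Hurwitz-positive, and let $x > 0$. The choices $w = s/x$ and $w = x/s$ show
that $G(s^2/x, x)$ and $G(x, s^2/x)$ are Hurwitz-positive in $s$. Thus $G$ is
separately PF.

It remains to treat the diagonal. Choose $M \geq 0$ such that
$H(s,w) := s^M w^M G(sw, s/w)$ is a polynomial. The coefficient of $w^M$ in
$H$ is $s^M (\cD G)(s^2)$.

If a polynomial $P(s,w)$ has no zero in $\HH^2$, then $\partial_w P$ either has
no zero there or vanishes identically. Indeed, factoring $P(s, \cdot)$ shows
that the holomorphic function $\partial_w P / P$ has nonnegative real part on
$\HH^2$. If it takes the value $0$, it is constant by the open mapping
theorem.

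Apply this $M$ times to $H$, and then let $w \to 0^+$. By Hurwitz's theorem,
$(\cD G)(s^2)$ either vanishes identically or has no zero in $\HH$. Finally,
$H(1, \cdot)$ is a real polynomial that is positive at $1$ and has no zero in
$\HH$. Its real irreducible factors can be normalized to have nonnegative
coefficients, so its own coefficients are nonnegative. Hence
$(\cD G)(1) \geq 0$. Thus $(\cD G)(s^2)$ is Hurwitz-positive, i.e.\
$\cD G \in \cP$.
\end{proof}

We also need the Grace--Walsh--Szeg\H{o} coincidence theorem
\cite[Section~3.4]{RS}, in the following form. If $f(\rho_1, \dots, \rho_n)$
is a symmetric polynomial of degree at most one in each variable, and
$\rho_1, \dots, \rho_n \in \HH$, then
$f(\rho_1, \dots, \rho_n) = f(\rho, \dots, \rho)$ for some $\rho \in \HH$.
Applying it for each fixed $s \in \HH$ gives:

\begin{lemma}\label{Lgws}
Let $\widetilde{S}(s; \rho_1, \dots, \rho_n)$ be a real Laurent polynomial in
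$s$, and a symmetric polynomial of degree at most one in each $\rho_i$. If
$\widetilde{S}(s; \rho, \dots, \rho)$ is Hurwitz-positive, then so is
$\widetilde{S}$.
\end{lemma}

\section{Bilinear transforms}\label{Sbilinear}

We now prove Theorem~\ref{Tbilinear}. The link with the previous section is
the identity
\begin{equation}\label{Ekey}
T_\mu(A,B)(s^2) = \Lambda_s\big( A(sw)\, B(s/w) \big).
\end{equation}
By bilinearity it suffices to check it for $A = z^a$ and $B = z^b$. Both sides
are then the sum of $\mu_{ij}\, s^{i+j+a+b}$ over the pairs $(i,j)$ with
$i + a = j + b$.

\begin{proof}[Proof of Theorem~\ref{Tbilinear}]
Clearly (1) implies (2).\medskip

\noindent \textbf{(2) implies (3).} Fix $m$. Regard $v$ as a parameter, and
define the real Laurent polynomial
\[
G(u,v) := T_\mu\big( z^m (z+v)^n, 1 \big)\big|_{z = uv}.
\]
By~(2), $G(\cdot, v) \in \cP$ for each $v > 0$. Substituting $u = s/\eta$ and
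$v = s \eta$, we obtain from~\eqref{Ekey} that
\begin{equation}\label{EGS}
G(s/\eta, s\eta) = s^{m+n} S_m(s, \eta).
\end{equation}

Next let $B_u(z) := z^{-m-n} (1 + z/u)^n$. With the same substitution,
\[
B_u(s/w) = s^{-m-n}\, w^m (w + \eta)^n.
\]
So~\eqref{Ekey} gives $T_\mu(1, B_u)(s^2) = s^{-m-n} S_m(s,\eta)$. Comparing
with~\eqref{EGS}, we get a second formula for $G$:
\[
G(u,v) = (uv)^{m+n}\, T_\mu(1, B_u)(uv).
\]
By~(2) again, $G(u, \cdot) \in \cP$ for each $u > 0$. Thus $G$ is separately
PF. Since $\eta \mapsto 1/\eta$ preserves $\HH$, Theorem~\ref{Tcross}
and~\eqref{EGS} show that $S_m$ is Hurwitz-positive.\medskip

\noindent \textbf{(3) implies (1).} First suppose $\wid A + \wid B = n$. Up to
nonnegative constants,
\[
A = z^a \prod_{i=1}^q (1 + x_i z), \qquad
B = z^b \prod_{j=1}^{n-q} (1 + y_j z), \qquad x_i, y_j > 0.
\]
With $m := a - b - (n - q)$, we have
\[
A(sw) B(s/w) = x_1 \cdots x_q\, s^{a+b+q} \cdot w^m
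\prod_{i=1}^q \Big( w + \frac{1}{x_i s} \Big) \prod_{j=1}^{n-q} (w + y_j s).
\]
By~(3) and Lemma~\ref{Lgws}, $\Lambda_s( w^m \prod_{l=1}^n (w + \eta_l) )$ is
Hurwitz-positive in $(s, \eta_1, \dots, \eta_n)$. The numbers $1/(x_i s)$ and
$y_j s$ lie in $\HH$ when $s$ does, and they are positive when $s = 1$. Hence
$T_\mu(A,B)(s^2)$ is Hurwitz-positive by~\eqref{Ekey}, i.e.\
$T_\mu(A,B) \in \cP$.

If $\wid A + \wid B < n$, multiply $A$ by the appropriate power of
$1 + \epsilon z$ and let $\epsilon \to 0^+$. The supports of the outputs stay
in a fixed finite set, so the limit lies in $\cP$.
\end{proof}

\section{Quadratic transforms}\label{Squadratic}

We turn to Theorem~\ref{Tquadratic}. Here the binomials supply only one family
of tests, and the second family needed in Theorem~\ref{Tcross} comes from a
symmetry. Write $\sigma := w + w^{-1}$, and note that
\begin{equation}\label{Ejoukowski}
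(w + \eta)(w^{-1} + \eta) = \eta\, (\sigma + \eta + \eta^{-1}).
\end{equation}
The map $\eta \mapsto \eta + \eta^{-1}$ sends $\HH$ onto $\HH$. Indeed it is
surjective from $\C \setminus \{0\}$ to $\C$, and
$\re(\eta + \eta^{-1}) = (1 + |\eta|^{-2}) \re \eta$.

\begin{proof}[Proof of Theorem~\ref{Tquadratic}]
Again (1) implies (2) trivially.\medskip

\noindent \textbf{(2) implies (3).} Define the real Laurent polynomial
\[
G(u,v) := v^{-n}\, Q_\mu\big( (z+v)^n \big)\big|_{z = uv}.
\]
By~(2), $G(\cdot, v) \in \cP$ for each $v > 0$. By~\eqref{Ekey}
and~\eqref{Ejoukowski},
\[
G(s/\eta, s\eta) = s^n\, S(s, \eta + \eta^{-1}).
\]
The right side is invariant under $\eta \mapsto \eta^{-1}$, so
$G(u,v) = G(v,u)$. Thus $G$ is separately PF, and
$S(s, \eta + \eta^{-1})$ is Hurwitz-positive by Theorem~\ref{Tcross}. It
follows that either $S \equiv 0$, or $S$ has no zero in $\HH^2$ and
$S(1,2) > 0$. In the latter case $S(1,1) > 0$ by connectedness.\medskip

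\noindent \textbf{(3) implies (1).} As in the bilinear case, a limiting
argument reduces us to $A = z^m \prod_{i=1}^n (1 + x_i z)$ with all $x_i > 0$.
Then
\[
A(sw) A(s/w) = x_1 \cdots x_n\, s^{2m+n} \prod_{i=1}^n (\sigma + \rho_i),
\qquad \rho_i := x_i s + \frac{1}{x_i s}.
\]
By~(3) and Lemma~\ref{Lgws}, $\Lambda_s(\prod_i (\sigma + \rho_i))$ is
Hurwitz-positive in $(s, \rho_1, \dots, \rho_n)$. Our values of $\rho_i$ lie
in $\HH$ when $s$ does, and they are positive when $s = 1$. So
$Q_\mu(A)(s^2)$ is Hurwitz-positive by~\eqref{Ekey}.
\end{proof}

The symbol of a quadratic preserver need not be separately PF. Nevertheless,
such symbols can be multiplied by separately PF ones.

\begin{corollary}\label{Cmodule}
Let $\mu$ and $\nu$ be symmetric real Laurent polynomials. If $Q_\mu$ is a
preserver and $\nu$ is separately PF, then $Q_{\mu\nu}$ is a preserver.
\end{corollary}

\begin{proof}
Assume $\mu, \nu \neq 0$, and let $\Lambda_s$ be the functional attached to
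$\mu$. Choose $n_0 \geq 0$ such that $\mu_{ij} \neq 0$ for some $j - i = n_0$.
By symmetry $\Lambda_s(w^{n_0} + w^{-n_0}) \not\equiv 0$. Now
$w^{n_0} + w^{-n_0}$ is a polynomial of degree $n_0$ in $\sigma$, and the
powers $(\sigma + \rho)^n$ span the polynomials of degree at most $n$. Hence
$\Lambda_s((\sigma + \rho)^n) \not\equiv 0$ for all $n \geq n_0$.

By Theorem~\ref{Tquadratic} and Lemma~\ref{Lgws}, we deduce that
$\Lambda_s(\phi(\sigma)) \neq 0$ whenever $s \in \HH$ and $\phi$ is a
polynomial of degree at least $n_0$ with all zeros in $-\HH$. If moreover
$\phi$ is real with positive leading coefficient, then
$\Lambda_1(\phi(\sigma)) > 0$. To see this, move the zeros of $\phi$ linearly
to $-1$.

Since $\nu$ is symmetric, $\nu(sw, s/w) = N(s, \sigma)$ with $N$ polynomial in
$\sigma$. By Theorem~\ref{Tcross}, $N$ is Hurwitz-positive. So for
$n \geq n_0$ and $\epsilon > 0$, the previous paragraph shows that
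\[
\Lambda_s\big( N(s, \sigma + \epsilon)\, (\sigma + \rho)^n \big)
\]
is Hurwitz-positive in $(s,\rho)$. By Hurwitz's theorem, so is its limit as
$\epsilon \to 0^+$. This limit is the polynomial in
Theorem~\ref{Tquadratic}(3) for the symbol $\mu\nu$. As $n \geq n_0$ is
arbitrary, $Q_{\mu\nu}$ is a preserver.
\end{proof}

For instance, take Br\"and\'en's symbol $\mu = 1 - \frac12 (u/v + v/u)$, and
$\nu = \alpha + \beta(u+v) + \gamma uv$. Then
\[
\alpha\, (a_k^2 - a_{k-1} a_{k+1})
+ \beta\, (a_k a_{k-1} - a_{k+1} a_{k-2})
+ \gamma\, (a_{k-1}^2 - a_k a_{k-2})
\]
is a preserver for all $\alpha, \beta, \gamma \geq 0$. One may equally use any
product of such factors $\nu$.

\section{Transforms of higher degree}\label{Shigher}

In this section we prove Theorem~\ref{Thigher} and deduce Theorem~\ref{Tmain}.
Two kinds of test sequences are used. The first kind is very sharply peaked,
and relies on Hutchinson's theorem \cite{Hutchinson}: a polynomial with
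positive coefficients satisfying $a_k^2 \geq 4 a_{k-1} a_{k+1}$ for all $k$
has only real zeros.

\begin{proposition}\label{Phomog}
Every preserver is multihomogeneous.
\end{proposition}

\begin{proof}
For a monomial $\prod X_{j,i}^{m_{ji}}$ of $F$, let $d(m) \in \Z^p$ have
coordinates $d_j(m) := \sum_i m_{ji}$. Suppose $d(m)$ is not constant over the
monomials of $F$, and choose $\tau \in \R^p$ such that $\tau \cdot d(m)$ is not
constant either. Given real functions $\phi_1, \dots, \phi_p$ on $\Z$, put
\[
g(k) := \max_m \sum_{j,i} m_{ji}\, \phi_j(k - i),
\]
where $m$ runs over the monomials of $F$.

First take $\phi_j(l) = \tau_j l$. Then $g$ is a maximum of affine functions
of $k$ whose slopes $\tau \cdot d(m)$ are not all equal. So there is an integer
$k$ with
\begin{equation}\label{Ekink}
g(k-1) + g(k+1) > 2 g(k).
\end{equation}
Let $I \subset \Z$ be a finite interval containing all arguments of the
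$\phi_j$ that occur in~\eqref{Ekink}. Perturb the $\phi_j$ on $I$ so that:
(a)~the inequality~\eqref{Ekink} persists;
(b)~each $\phi_j$ is strictly concave on $I$; and
(c)~the numbers $\phi_j(l)$, for $1 \leq j \leq p$ and $l \in I$, are linearly
independent over $\mathbb{Q}$.

Define $a^{(j)}_l := e^{L \phi_j(l)}$ for $l \in I$, and $a^{(j)}_l := 0$
otherwise. For large $L$ these sequences lie in $\cP$, by~(b) and Hutchinson's
theorem. Let $c := F[\ba]$. By~(c), for each $k' \in \{k-1, k, k+1\}$ the
maximum defining $g(k')$ is attained by exactly one monomial. Hence
$\log |c_{k'}| = L g(k') + O(1)$ as $L \to \infty$. Now~(a) gives
$|c_{k-1} c_{k+1}| > c_k^2$ for large $L$, which is impossible for a PF
sequence.
\end{proof}

The second kind of test sequence is very flat, and has the effect of
evaluating the symbol.

\begin{lemma}\label{Lspecialize}
Let $p \geq 2$, and let $\mu(u_1, \dots, u_p)$ be a Laurent polynomial such
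that $T_\mu$ is a preserver. If $\mu'$ is obtained by giving one variable a
value $x > 0$, then $T_{\mu'}$ is a preserver.
\end{lemma}

\begin{proof}
Say the variable is $u_p$. Fix $A_1, \dots, A_{p-1} \in \cP$, and take
\[
A_p(z) := \binom{2n}{n}^{-1} (z/x)^{-n} (1 + z/x)^{2n} \in \cP.
\]
As $n \to \infty$, the coefficient of $z^k$ in $A_p$ tends to $x^{-k}$. So
by~\eqref{Esymbol},
\[
T_\mu(A_1, \dots, A_p)_k \longrightarrow
x^{-k}\, T_{\mu'}(A_1, \dots, A_{p-1})_k.
\]
The supports stay in a finite set determined by $\mu$ and $A_1$. Hence the
limit lies in $\cP$, and so does $T_{\mu'}(A_1, \dots, A_{p-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thigher}]\hfill
\begin{enumerate}
\item This is Proposition~\ref{Phomog}.

\item If $p = 1$, then $T_\mu(A) = \mu A$. Thus $T_\mu$ is a preserver if and
only if $\mu \in \cP$. For larger $p$, apply Lemma~\ref{Lspecialize} to all
variables but one.

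\item We use induction on $p$, the case $p = 1$ having just been treated. Note
that
\[
T_\mu(A_1, \dots, A_p) = \cD\big( \mu \cdot A_1(u_1) \cdots A_p(u_p) \big).
\]
Let $p \geq 2$, and suppose $\mu$ is separately PF, with width at most $1$ in
each of $u_3, \dots, u_p$. Given $A_1, \dots, A_p \in \cP$, let
$\nu(t, u_3, \dots, u_p)$ be the diagonal of $\mu \cdot A_1(u_1) A_2(u_2)$
with respect to $u_1$ and $u_2$ only.

For positive $u_3, \dots, u_p$, the product $\mu A_1 A_2$ is separately PF in
$(u_1, u_2)$. So $\nu(\cdot, u_3, \dots, u_p) \in \cP$ by
Theorem~\ref{Tcross}. In particular, $\nu \geq 0$ on the positive orthant.
Also $\nu$ has width at most $1$ in each $u_j$, and a Laurent polynomial of
width at most $1$ that is nonnegative on $(0,\infty)$ lies in $\cP$. Thus
$\nu$ is separately PF. By the induction hypothesis,
\[
T_\mu(A_1, \dots, A_p) = T_\nu(1, A_3, \dots, A_p) \in \cP.
\]

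For the last assertion, let $\mu := (1 + u_1 u_2)(1 + u_2 u_3)(1 + u_1 u_3)$.
This symbol is separately PF and has width $2$ in each variable. But
$T_\mu(1,1,1) = \cD \mu = 1 + t^2 \notin \cP$. By Lemma~\ref{Lspecialize}, the
same symbol is a counterexample for every $p \geq 3$.

\item Let $F$ have degree $d_j$ in the $j$th input. Then $F[\ba]$ is the value
of a multilinear transform on $\sum_j d_j$ inputs, with $a^{(j)}$ repeated
$d_j$ times. Its symbol may be chosen with nonnegative coefficients and width
at most $1$ in every variable. Such a symbol is separately PF, so part~(3)
applies. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Proposition~\ref{Phomog}, a nonzero preserver of degree at most $2$ is a
linear form in one input, a bilinear form in two different inputs, or a
quadratic form in one input. Parts~(2) and~(3) of Theorem~\ref{Thigher}
characterize the preservers of the first two kinds. Theorem~\ref{Tquadratic},
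applied for every $n$, characterizes those of the third kind.
\end{proof}

\section{Transforms of sequences with poles}\label{Spoles}

It remains to prove Theorem~\ref{Tpoles}. The obstruction to nonlinear
transforms is a sign rule for residues.

\begin{lemma}\label{Lsigns}
Let $(c_k)$ be a PF sequence vanishing for $k \ll 0$. Suppose that
$c_k = \sum_{r=1}^R C_r \beta_r^k$ for all large $k$, where
$\beta_1 > \cdots > \beta_R > 0$ and all $C_r \neq 0$. Then $C_r$ has sign
$(-1)^{r-1}$.
\end{lemma}

\begin{proof}
The generating function of $(c_k)$ is a Laurent polynomial plus
$\sum_r C_r / (1 - \beta_r z)$. By~\eqref{Eedrei}, it is positive for small
$z > 0$ and has no positive zeros. On $(0,\infty)$ it therefore changes sign
exactly at the simple poles $1/\beta_1 < \cdots < 1/\beta_R$. Immediately to
the left of $1/\beta_r$, it has the sign of $C_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tpoles}]
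Multiplication by an element of $\cP$ preserves the form~\eqref{Eedrei}, which
gives one implication. Conversely, suppose $F$ has the stated property.
Finitely supported inputs have finitely supported outputs, so $F$ is a
preserver. By Proposition~\ref{Phomog} it is multihomogeneous, say of degrees
$d_1, \dots, d_p$. Set $N := \sum_j d_j$. If $N = 1$, we are done by
Theorem~\ref{Tmain}. We assume $N \geq 2$ and derive a contradiction in three
steps.\medskip

\noindent \textbf{Step 1:} \textit{The test sequences.}
Choose a map $j : \{1, \dots, N\} \to \{1, \dots, p\}$ taking each value $i$
exactly $d_i$ times. Then
\[
F[\ba] = T_\mu(a^{(j(1))}, \dots, a^{(j(N))})
\]
for a nonzero symbol $\mu(u_1, \dots, u_N)$ that is invariant under the
permutations preserving $j$. Take $2N$ distinct positive parameters
$x_1, \dots, x_N, y_1, \dots, y_N$. Let $E_i := \{ x_l, y_l : j(l) = i \}$,
and let $a^{(i)}$ be the PF sequence with generating function
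$\prod_{\xi \in E_i} (1 - \xi z)^{-1}$. If $d_i > 0$, then
\[
a^{(i)}_k = \sum_{\xi \in E_i} \kappa_\xi\, \xi^k \quad (k \geq 0), \qquad
\kappa_\xi := \prod_{\xi' \in E_i \setminus \{\xi\}} (1 - \xi'/\xi)^{-1}.
\]
Hence for all large $k$,
\[
F[\ba]_k = \sum_{\xi_1 \in E_{j(1)}} \cdots \sum_{\xi_N \in E_{j(N)}}
\mu(\xi_1^{-1}, \dots, \xi_N^{-1}) \prod_{l=1}^N \kappa_{\xi_l}\, \xi_l^k
= \sum_M C_M\, M^k.
\]
Here $M$ runs over the monomials of degree $N$ in the parameters. Each $C_M$
is a rational function of the parameters, and is continuous wherever they are
distinct. For $X := x_1 \cdots x_N$,
\[
C_X = d_1! \cdots d_p!\; \mu(x_1^{-1}, \dots, x_N^{-1})\,
\kappa_{x_1} \cdots \kappa_{x_N},
\]
and the same formula holds for $Y := y_1 \cdots y_N$ with the $y_l$ in place
of the $x_l$.\medskip

\noindent \textbf{Step 2:} \textit{A collision of two poles.}
Consider the hypersurface $\Sigma := \{ X = Y \}$ in $(0,\infty)^{2N}$. Two
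distinct monomials agree identically on $\Sigma$ only if their ratio is a
nonzero power of $X/Y$. Among monomials of degree $N$, this happens only for
the pair $\{X, Y\}$. Since $N \geq 2$, it does not happen for two distinct
parameters. Moreover, $\Sigma$ projects onto all positive values of
$(x_1, \dots, x_N)$, and likewise of $(y_1, \dots, y_N)$.

Now $\Sigma$ is parametrized by $2N - 1$ of the coordinates, and a finite
product of nonzero Laurent polynomials in these is nonzero. So there is a point
$\omega \in \Sigma$ at which the parameters are distinct, $C_X C_Y \neq 0$,
and $X = Y$ is the only coincidence between monomials of degree $N$.\medskip

\noindent \textbf{Step 3:} \textit{Crossing the hypersurface.}
Choose points $\omega_+$ and $\omega_-$ very close to $\omega$, with $X > Y$
at $\omega_+$ and $X < Y$ at $\omega_-$. Choose them so that every $C_M$ that
is not identically zero is nonzero at both points.

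At each of these points the monomials of degree $N$ take distinct values. The
order of these values is the same at both points, except that $X$ and $Y$ are
exchanged. So the number of monomials $M > X$ with $C_M \neq 0$ is larger by
exactly one at $\omega_-$ than at $\omega_+$. By Lemma~\ref{Lsigns}, $C_X$ has
opposite signs at the two points. This is impossible, because $C_X$ is
continuous and nonzero at $\omega$.
\end{proof}

\end{document}
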